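\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ul}[1]{\underline{\mathfrak{#1}}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\pr}{\partial}
\newcommand{\ox}{\otimes}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
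\DeclareMathOperator{\Det}{Det}

\title{Feigin--Frenkel Duality in Complex Rank at Every Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Riesen identified the center of a critical level affine vertex algebra in a Deligne category with a classical $\cW$-algebra of matrices of complex size. We extend this to an isomorphism of vertex algebras at every level and every complex rank. On the affine side, the center is replaced by the commutant of the diagonal currents in the product of the vacuum module with free fields. We prove that this commutant never jumps, and in Type $A$ we give its generators in closed form. On the $\cW$-side, we quantize $\cW(\fr{gl}_\lambda)$ and $\cW(\fr{po}_\lambda)$ by interpolating Miura presentations. In Types $B$ and $C$ the size $\lambda$ depends on the level. The parity anti-isomorphisms deform as well, and the previously excluded rank $0$ in Type $A$ is covered.
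\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Feigin--Frenkel duality is a statement about all levels. Let $\fr g$ be $\fr{gl}_n$, $\fr{so}_N$ or $\fr{sp}_{2n}$. Put $(x,y)=\tr(xy)$ in the first case and $(x,y)=\frac12\tr(xy)$ in the others, and let $\kappa_c=-\frac12\mathrm{Kil}$ be the critical form. Write $W^{[\nu]}(\fr g)$ for the principal $W$-algebra at the level $\kappa_c+\nu(\,,)$. The duality \cite{FF} reads:
\begin{equation}\label{eq:FF}
W^{[\nu]}(\fr g)\cong W^{[1/\nu]}({}^L\fr g).
\end{equation}
At $\nu=0$ the left side is the center $\fr z(\widehat{\fr g})$ of the affine vertex algebra, and the right side is understood as the classical $\cW$-algebra.

Riesen \cite{R} extended the case $\nu=0$ to the Lie algebras $\ul{gl}_\alpha$, $\ul{so}_\alpha$, $\ul{sp}_\alpha$ in Deligne's categories \cite{D}. His main theorem gives isomorphisms of Poisson vertex algebras:
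\begin{equation}\label{eq:R}
\fr z(\widehat{\ul{gl}}_\alpha)\cong\cW(\fr{gl}_\alpha)\ \ (\alpha\neq0),\qquad
\fr z(\widehat{\ul{so}}_\alpha)\cong\cW(\fr{po}_{\alpha-1}),\qquad
\fr z(\widehat{\ul{sp}}_\alpha)\cong\cW(\fr{po}_{\alpha+1}).
\end{equation}
The algebras on the right are generated by the coefficients of a pseudodifferential operator $L$ of complex order, self-adjoint in the case of $\fr{po}$, with the Adler--Gelfand--Dickey bracket \cite{KM}.

Here we remove the restriction to the critical level, together with the restriction $\alpha\ne0$. There are three steps.
\begin{enumerate}
\item We place each center in a family of vertex algebras that is flat over the whole plane of ranks and levels. In Type $A$ we find explicit generators, which deform the higher Segal--Sugawara vectors.
\item We quantize $\cW(\fr{gl}_\lambda)$ and $\cW(\fr{po}_\lambda)$ over a polynomial ring, and construct maps that shift and rescale $\lambda$ by amounts depending on the level.
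\item We identify the two sides at every value of the parameters, and recover \eqref{eq:R} at the critical level.
\end{enumerate}

\subsection*{The affine side: the diagonal coset in interpolating categories}
A Lie algebra $\ul g$ in a Deligne category has no principal nilpotent element to which Drinfeld--Sokolov reduction could be applied. The coset construction of Goddard, Kent and Olive \cite{GKO} does make sense. Let $V^\psi(\ul g)$ be the vacuum module at the level $\kappa_c+\psi(\,,)$. Let $F$ be the even part of the free fermions built on the standard object, or of the symplectic bosons for $\ul{sp}_\alpha$. We study the ordinary vertex algebra:
\[
\cZ^\psi(\ul g):=\Hom_{\ul g[t]}\bigl(\mathbf 1,V^\psi(\ul g)\ox F\bigr).
\]
For a simply-laced Lie algebra of finite rank and $\psi\notin\mathbb Q_{\le0}$, Arakawa, Creutzig and Linshaw \cite{ACL} proved that the corresponding coset is $W^{[\nu]}(\fr g)$ with $\nu=\psi/(\psi+1)$.

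Interpolation from finite rank only controls generic parameters, since spaces of invariants can jump. Indeed, the invariants of $V^\psi(\ul g)$ alone jump at $\psi=0$. We show that with the factor $F$ there are no jumps and no higher cohomology, and that $\cZ^0(\ul g)=\fr z(\widehat{\ul g})$ (Theorem~\ref{thm:flat}). The leading part of the Chevalley differential closes no loop in any diagram, so it does not depend on $\alpha$. A vanishing theorem of Fishel, Grojnowski and Teleman \cite{FGT} therefore applies in every complex rank.

In Type $A$, the generators arise by inserting the Laguerre series $\sum_k\binom\psi k(-x)^k/k!$ into a Berezin integral for the column determinant of \cite{CM} (Theorem~\ref{thm:Phi}). We have not found this formula in the literature even in finite rank.

\subsection*{The $\cW$-side: quantum Miura presentations of complex size}
Put:
\[
\nu=\frac{\psi}{\psi+1},\qquad s=-1-\psi .
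\]
The substitution $\psi\mapsto s$ inverts $\nu$. We define vertex algebras $\cW^\psi(\fr{gl}_\lambda)$, $\cW_B^\psi(\fr{po}_\lambda)$ and $\cW_C^\psi(\fr{po}_\lambda)$ for all $\lambda,\psi\in\C$. At $\psi=0$ they are the algebras in \eqref{eq:R}. At $\lambda=n$, $2n$ and $2n+1$ respectively, they surject onto $W^{[\nu]}(\fr{gl}_n)$, $W^{[\nu]}(\fr{so}_{2n+1})$ and $W^{[\nu]}(\fr{sp}_{2n})$ (Proposition~\ref{prop:fibres}). The subscript records the type on the left of \eqref{eq:FF}. In these presentations, \eqref{eq:FF} interpolates to the equalities:
\begin{equation}\label{eq:dual}
\cW^\psi(\fr{gl}_\lambda)=\cW^{s}(\fr{gl}_\lambda),\qquad
\cW_B^\psi(\fr{po}_\lambda)=\cW_C^{s}(\fr{po}_{\lambda+1}).
\end{equation}

For generic parameters these algebras are familiar as $W_{1+\infty}$ and the even spin $W_\infty$. The Miura interpolation in Type $A$ was studied by Proch\'azka \cite{P1}. The two quantizations for $\fr{po}_\lambda$, and their relation to orthogonal cosets, were found by Candu, Gaberdiel, Kelm and Vollenweider \cite{CGKV}; see also \cite{P2}. The rescaling of $\lambda$ is a form of the triality of Gaberdiel and Gopakumar \cite{GG}, and our formula for it is related to the fractional Miura operators of \cite{PR}. The universal two-parameter algebras were constructed in \cite{L,KL}, and trialities of one-parameter cosets of integer rank were proved in \cite{CL}. We need forms of these algebras and maps that remain regular at the critical level, where the conformal vector has a pole, and we construct them directly.

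\subsection*{Main theorem}
\begin{thmA}[Duality at Every Level: Type $A$]
For all $\alpha,\psi\in\C$ there is an isomorphism of vertex algebras:
\[
\fr f:\cZ^\psi(\ul{gl}_\alpha)\xrightarrow{\sim}\cW^\psi(\fr{gl}_\alpha).
\]
The vectors $\Phi_m$, $m\geq1$, of \eqref{eq:Phi} freely generate the source, and $\fr f$ sends them to the coefficients of the Miura operator. At $\psi=0$, $\fr f$ is a Poisson isomorphism $\fr z(\widehat{\ul{gl}}_\alpha)\cong\cW(\fr{gl}_\alpha)$, which is the one in \eqref{eq:R} if $\alpha\ne0$. For $s\ne0$ there is also an isomorphism:
\[
\Psi:\cW^\psi(\fr{gl}_\lambda)\xrightarrow{\sim}\cW^{\psi/s}(\fr{gl}_{\lambda/s}),
\]
which at $\psi=0$ is the Poisson anti-isomorphism $L\mapsto(L^*)^{-1}$, where $L^*$ is the monic adjoint.
\end{thmA}

\begin{thmB}[Duality at Every Level: Types $B$ and $C$]
For all $\alpha,\psi\in\C$ there are isomorphisms of vertex algebras:
\begin{align}
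\cZ^\psi(\ul{so}_\alpha)&\cong\cW_B^\psi(\fr{po}_{\alpha-1+\psi})\cong\cW_C^\psi(\fr{po}_{\alpha-1-\psi}),\label{eq:B}\\
\cZ^\psi(\ul{sp}_\alpha)&\cong\cW_B^{-\psi}(\fr{po}_{-\alpha-1-\psi}).\label{eq:C0}
\end{align}
For $\psi\ne1$ there is also an isomorphism:
\begin{equation}\label{eq:C}
\cZ^\psi(\ul{sp}_\alpha)\cong\cW_C^{\psi/(1-\psi)}\bigl(\fr{po}_{1+\alpha/(1-\psi)}\bigr).
\end{equation}
At $\psi=0$, the first map in \eqref{eq:B} and the map \eqref{eq:C} are those in \eqref{eq:R}. For $s\neq0$ there is an isomorphism $\Psi:\cW_B^\psi(\fr{po}_\lambda)\to\cW_B^{\psi/s}(\fr{po}_{\lambda/s})$, which at $\psi=0$ is the parity anti-isomorphism $L\mapsto L^{-1}$.
\end{thmB}

As in \cite{R}, the $\cW$-side is defined by interpolating finite-rank presentations; we do not use a BRST complex for $\fr{gl}_\lambda$ or $\fr{po}_\lambda$. We obtain closed formulas for the generators only in Type $A$.

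\subsection*{Organization of the paper}
Sections~\ref{sec:coset} and~\ref{sec:SS} treat the affine side. Sections~\ref{sec:Miura} and~\ref{sec:maps} construct the $\cW$-algebras and the maps between them. Section~\ref{sec:HC} compares the two sides in finite rank, and Section~\ref{sec:final} proves Theorems A and B. Throughout:
\[
R_0=\C[\psi],\qquad K=\C(\psi),\qquad R=R_0[T],\qquad \hbar=\psi(\psi+1).
\]
The translation operator is $\pr$, and $x[m]=xt^m$.

\part{The Diagonal Coset in Complex Rank}

\section{Deforming the Center}\label{sec:coset}
In this section we define $\cZ^\psi(\ul g)$ over an arbitrary base and compute its associated graded. For vertex algebras and vacuum modules in Deligne's categories we refer to \cite[\S\S2--4]{R} and \cite{Z}.

\subsection{Categorical Background}
Let $\Bbbk$ be a commutative $\C$-algebra and $\alpha,\psi\in\Bbbk$. Let $\ul g$ be $\ul{gl}_\alpha$ or $\ul{so}_\alpha$ in the Deligne category over $\Bbbk$, with standard object $\bullet$ and dual $\circ$. The universal base is $\Bbbk=R$, where we take $\alpha=T$ for $\ul{gl}$ and $\alpha=2T$ for $\ul{so}$. By passing to \emph{rank $n$} we mean setting $T=n$ and applying the specialization functor to representations of $\mathrm{GL}_n$ or $\mathrm O_{2n}$. On a fixed morphism space this functor is bijective for large $n$. In particular, an identity over $R$ may be checked in all large ranks. This is the \emph{interpolation principle}.

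Let $U=\bullet\oplus\circ$ for $\ul{gl}$ and $U=\bullet$ for $\ul{so}$, and put $F=\bigwedge^{\mathrm{even}}(t^{-1}U[t^{-1}])$, with $Ut^{-1}$ in weight $\frac12$. Wick's formula expresses the products of free fermions by diagrams. By the interpolation principle it makes $F$ a vertex algebra, in which the fermion bilinears are $\ul g$-currents of level $(\,,)$. Put:
\[
\bA=V^\psi(\ul g)\ox F,\qquad \cZ^\psi(\ul g)=\Hom_{\ul g[t]}(\mathbf 1,\bA),
\]
with the diagonal action. Being a commutant, $\cZ^\psi(\ul g)$ is a vertex subalgebra of $\Hom(\mathbf 1,\bA)$. It is filtered by the PBW degree of the factor $V^\psi(\ul g)$.

For $\ul{sp}_\alpha$ we use the same definition with symmetric powers in $F$. On even tensor powers, the parity functor of \cite[\S2]{R} is a symmetric equivalence. It takes $\ul{sp}_\alpha$ to $\ul{so}_{-\alpha}$ and bosons to fermions, preserves the Killing form, and changes the sign of the trace. It therefore gives:
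\begin{equation}\label{eq:Pi}
\Pi:\cZ^\psi(\ul{sp}_\alpha)\xrightarrow{\sim}\cZ^{-\psi}(\ul{so}_{-\alpha}).
\end{equation}

\subsection{Classical Invariants}
Let $\Lambda^A$ be the free commutative differential $\C$-algebra on $p_1,p_2,\dots$, where $\pr^jp_k$ has weight $j+k$ and degree $k$. Let $\Lambda^B=\Lambda^C=\Lambda^D$ be its differential subalgebra generated by $p_2,p_4,\dots$. Write $\Lambda=\Lambda^A$ for $\ul{gl}$ and $\Lambda=\Lambda^D$ for $\ul{so}$. Identify $\ul g$ with its dual by $(\,,)$, and send $p_k$ to $\tr X^k$, respectively $\frac12\tr X^k$, in $S^k(\ul gt^{-1})$. This defines a map $\Lambda\to\Hom(\mathbf 1,S(t^{-1}\ul g[t^{-1}]))$, whose expression in diagrams does not involve $\alpha$.

For the basic representation, the next lemma is a result of \cite{FGT}. We include a short argument for the statement about $H^0$. Cochains are taken to be finite sums of homogeneous ones.

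\begin{lemma}\label{lem:classical}
Let $\fr g=\fr{gl}_n$ or $\fr{so}_{2n}$, and let $\mathcal S=S(\fr g((t))/\fr g[[t]])$ be the algebra of polynomial functions on $\fr g[[t]]$. Then $H^q(\fr g[t],\fr g;\mathcal S\ox F)=0$ for $q>0$, and $(\mathcal S\ox F)^{\fr g[t]}=\mathcal S^{\fr g[t]}\ox\vac$.
\end{lemma}
\begin{proof}
By \cite[Theorem E]{FGT}, $H^q(\fr g[t],\fr g;\mathcal S\ox\mathbf H)=0$ for $q>0$ whenever $\mathbf H$ is an integrable highest weight module whose level is positive on each simple or central factor of $\fr g$. The module $F$ is a direct sum of such modules.

An invariant is a $G[[t]]$-equivariant polynomial map $f:\fr g[[t]]\to F$, where $G=\mathrm{GL}_n$ or $\mathrm{SO}_{2n}$. It factors through some $\fr g[t]/t^m$. Let $\fr h$ be a Cartan subalgebra. As $F$ is the vertex algebra of a lattice of full rank in $\fr h$, we have $F^{\fr h[t]}=\C\vac$. Hence $f(\fr h[t])\subset\C\vac$. The conjugates of $\fr h[t]/t^m$ are dense in $\fr g[t]/t^m$, because the action map is submersive at a regular element of $\fr h$. So $f$ takes all its values in $\C\vac$.
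\end{proof}

Recall also that $\mathcal S^{\fr g[t]}$ is the free differential algebra on the basic invariants of $\fr g$ \cite[\S3.4]{F}. In weights less than $n$ it thus coincides with $\Lambda$.

\subsection{Flatness in the Rank and the Level}
Define $H^\bullet(\ul g[t],\ul g;\bA)$ by the Chevalley complex with terms $\Hom(\bigwedge^q(t\ul g[t]),\bA)$. Every morphism in the category is $\ul g$-equivariant, so $H^0=\cZ^\psi(\ul g)$.

\begin{theorem}[Flatness]\label{thm:flat}
For all $\Bbbk$ and all $\alpha,\psi\in\Bbbk$:
\begin{enumerate}
\item \textbf{Vanishing:} $H^q(\ul g[t],\ul g;\bA)=0$ for $q>0$.
\item \textbf{Base change:} $\gr\cZ^\psi(\ul g)=\Bbbk\ox\Lambda$, and $\cZ^\psi(\ul g)$ is the base change of the coset over $R$.
\item \textbf{Critical level:} $\cZ^0(\ul g)=\fr z(\widehat{\ul g})\ox\vac$.
\end{enumerate}
\end{theorem}
\begin{proof}
Give weight $e+\sum m_i$ to a cochain on $\ul gt^{m_1}\ox\dots\ox\ul gt^{m_q}$ with values in weight $e$. The differential preserves this weight, and we fix its value $d$. As an object, $\bA\cong S(t^{-1}\ul g[t^{-1}])\ox F$. All sources and targets of cochains are thus cut out of words in $\bullet,\circ$ by idempotents in group algebras of permutation groups. Permutations create no loops. Hence the cochains of weight $d$ form a module $\Bbbk\ox C_d$, where the finite-dimensional vector space $C_d$ is independent of $\alpha$ and $\psi$.

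Filter by PBW degree, and let $D_0$ be the differential of the associated graded complex. The algebra $\ul g[t]$ acts on the symmetric algebra by derivations, with no central term, and on $F$ by fermion bilinears. Both actions are combinations of diagrams with constant coefficients. In these diagrams, every cap has an endpoint on the acting copy of $\ul g$. This includes the term in which a current annihilates two fermions.

In the action term of $D_0f$, the acting copy of $\ul g$ is an external input. Every cap of the action therefore lies on a strand that reaches the boundary, and no loop is closed. The other term of $D_0f$ precomposes $f$ with the bracket. The bracket has no cups, so again no loop is closed. Since $\alpha$ enters compositions only through closed loops, $D_0$ is the extension of scalars of one fixed differential on $C_d$.

We may compute the cohomology of $(C_d,D_0)$ in a large rank $n$. There it is the weight $d$ part of the complex of Lemma~\ref{lem:classical}, or its $\mathrm O_{2n}$-invariant summand. Its cohomology is $\Lambda_d$, in cohomological degree $0$. The filtration is finite, so (1) and the formula for $\gr\cZ^\psi(\ul g)$ follow. The base change map is an isomorphism on associated graded modules, which proves (2).

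In finite rank, the Feigin--Frenkel theorem gives $\gr\fr z(\widehat{\fr g})=\mathcal S^{\fr g[t]}$. By Lemma~\ref{lem:classical}, the coset at $\psi=0$ is then $\fr z(\widehat{\fr g})\ox\vac$. So the components of positive fermion number of any element of $\cZ^0(\ul g)$ over $\C[T]$ vanish in all large ranks, and hence vanish. Now (3) follows from (2).
\end{proof}

The Poisson structure on the center is $\{a_{(j)}b\}=(\psi^{-1}\tilde a_{(j)}\tilde b)|_{\psi=0}$ for $j\ge0$, where $\tilde a,\tilde b$ are lifts to variable $\psi$. As $a$ and $b$ are central in $\bA$ at $\psi=0$, any lifts to $\bA$ give the same answer. So it is also the quasi-classical limit of the family $\cZ^\psi(\ul g)$. We always deform the level along the trace form, which makes sense at $\alpha=0$, and we use the matching normalization of the Adler--Gelfand--Dickey bracket.

\section{Segal--Sugawara Vectors at Every Level}\label{sec:SS}
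We now write down invariants in Type $A$. In rank $n$, let $b_i,c_i$ be the fermions, with $b_{i(0)}c_j=\delta_{ij}$, so that $E_{ij}$ acts on $F$ through the current $:\!b_ic_j\!:$. Consider the matrices of operators:
\[
E[-d]=(E_{ij}[-d])\ \text{ on }V^\psi,\qquad \Theta[-e]=(b_{i(-1)}c_{j(-e)})\ \text{ on }F .
\]
For matrices $X^1,\dots,X^q$ put:
\[
\Det(X^1,\dots,X^q)=\sum_{\sigma\in S_q}\operatorname{sgn}(\sigma)\sum_{i_1,\dots,i_q}X^1_{i_{\sigma(1)}i_1}\cdots X^q_{i_{\sigma(q)}i_q}.
\]
For the matrices above, this expression is built from coevaluations and permutations, so it makes sense over $R$. Write $(x)_j=x(x-1)\cdots(x-j+1)$ and define:
\begin{multline}\label{eq:Phi}
\Phi_m=\sum_{k,\ell\ge0}\ \sum_{\substack{d_i,e_j\ge1\\ d_1+\dots+d_\ell+e_1+\dots+e_k=m}}
\frac{(-1)^k}{k!}\binom{\psi}{k}\frac{(T-k-\ell)_{m-k-\ell}}{\ell!\,d_1\cdots d_\ell}\\
\times\Det\bigl(E[-d_1],\dots,E[-d_\ell],\Theta[-e_1],\dots,\Theta[-e_k]\bigr)\vac .
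\end{multline}
For example, $\Phi_1=(\tr E[-1]-\psi\tr\Theta[-1])\vac$. The terms with $k=0$ are Molev's vector $\phi_m$ \cite{M}, as interpolated in \cite[\S5]{R}. In rank $n$ these vectors are the coefficients of a column determinant:
\begin{equation}\label{eq:cdet}
\sum_m\phi_mz^{n-m}=\operatorname{cdet}(z+\pr+E[-1])\vac .
\end{equation}

\begin{theorem}[Deformed Segal--Sugawara Vectors]\label{thm:Phi}
For every $m$, the vector $\Phi_m$ lies in $\cZ^\psi(\ul{gl}_T)$.
\end{theorem}
\begin{proof}
It suffices to work in rank $n$. We write the generating function as a Berezin integral and show that each positive mode acts on the integrand by a total derivative.

\emph{The integral.} Adjoin Grassmann variables $\xi_i,\eta_i$, anticommuting with the fermions. Regard $\xi$ as a column and $\eta$ as a row. Put $Y=\xi\eta$ and $N=\tr Y$. The entries of $Y$ commute and are nilpotent, and $Y^2=-NY$. Let $\int$ extract the coefficient of $\xi_1\eta_1\cdots\xi_n\eta_n$. Then:
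\begin{equation}\label{eq:Berezin}
\int e^{zN}N^p\,Y_{i_1j_1}\cdots Y_{i_qj_q}=(n-q)_p\,z^{n-q-p}\det(\delta_{i_aj_b})_{a,b}.
\end{equation}
The case $p=0$ is immediate, and the others follow by differentiating in $z$. Introduce the even fields $\mathsf b=\sum\xi_ib_i$ and $\mathsf c=\sum c_j\eta_j$, and put $\bar{\mathsf c}=\sum_{e\ge1}N^{e-1}\mathsf c_{(-e)}$. Define:
\[
v=\exp\Bigl(\sum_{d\ge1}\frac{N^{d-1}}{d}Y[-d]\Bigr)\vac,\qquad
w_k=\bar{\mathsf c}^{\,k}\,\mathsf b_{(-1)}^k\vac,\qquad
f=\sum_{k\ge0}\frac{(-1)^k}{k!}\binom\psi k w_k .
\]
All sums are finite. By \eqref{eq:Berezin}, $\sum_m\Phi_mz^{n-m}=\int e^{zN}\,v\ox f$.

This vector is $\fr{gl}_n$-invariant. Fix $x\in\fr{gl}_n$ and $m\ge1$; we must show that $x[m]$ kills it. Put $y=\tr(xY)$, so that $YxY=-yY$. Let $\delta$ be the even derivation of the Grassmann algebra given by:
\[
\delta\xi=0,\qquad \delta\eta=N\eta x-y\eta .
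\]
Then $\delta Y=Yx(N+Y)$ and $\delta N=0$. Using left derivatives, we find:
\[
\sum_j\frac{\pr(\delta\eta_j)}{\pr\eta_j}=(N\tr x-y)-(ny-y)=\kappa_c(x,Y).
\]
Integration by parts therefore gives, for every integrand $h$:
\begin{equation}\label{eq:parts}
\int\delta h=\int\kappa_c(x,Y)\,h .
\end{equation}

\emph{The affine factor.} Let $\kappa=\kappa_c+\psi(\,,)$. We have $v=g\vac$ for the unipotent loop $g=1+Yt^{-1}$, whose inverse is $1-Y/(t-N)$. Conjugating $x[m]$ by $g^{-1}$ gives the loop $g^{-1}xt^mg$ plus the central term:
\[
-\operatorname{Res}_t\kappa\bigl((\pr_tg)g^{-1},xt^m\bigr)=N^{m-1}\kappa(x,Y).
\]
Modulo polynomials in $t$, which kill the vacuum:
\[
g^{-1}xt^mg=\Bigl(1-\frac Y{t-N}\Bigr)x\,t^{m-1}(t+Y)\equiv-N^{m-1}\frac{\delta Y}{t-N}.
\]
Since $Y\delta Y=-N\delta Y$, we also have $g^{-1}\delta g=\delta Y/(t-N)$. Hence:
\[
x[m]v=N^{m-1}\bigl(\kappa(x,Y)-\delta\bigr)v .
\]
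Together with \eqref{eq:parts} and $\delta N=0$, this yields:
\begin{equation}\label{eq:reduce}
x[m]\int e^{zN}v\ox f=\int e^{zN}\,v\ox\bigl(N^{m-1}(\psi y+\delta)+x[m]\bigr)f .
\end{equation}

\emph{The fermionic factor.} Define $\mathsf c^x$ and $\bar{\mathsf c}^x$ by replacing $\eta_j$ with $(\eta x)_j$ in $\mathsf c$, leaving $N$ unchanged. Then $\delta\bar{\mathsf c}=N\bar{\mathsf c}^x-y\bar{\mathsf c}$ and:
\[
[x[m],\bar{\mathsf c}]=-N^m\bar{\mathsf c}^x-\sum_{j=0}^{m-1}N^{m-1-j}\mathsf c^x_{(j)},\qquad
[\mathsf c^x_{(j)},\mathsf b_{(-1)}]=-\delta_{j0}\,y,\qquad
x[m]\mathsf b_{(-1)}^k\vac=0.
\]
When we apply the operator in \eqref{eq:reduce} to $w_k$, the terms containing $\bar{\mathsf c}^x$ cancel, leaving:
\[
\bigl(N^{m-1}(\psi y+\delta)+x[m]\bigr)w_k=N^{m-1}y\bigl((\psi-k)w_k+k^2w_{k-1}\bigr).
\]
The coefficients $a_k=(-1)^k\binom\psi k/k!$ of $f$ satisfy $(\psi-k)a_k+(k+1)^2a_{k+1}=0$. So \eqref{eq:reduce} vanishes.
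\end{proof}

\part{Quantum Adler--Gelfand--Dickey Algebras at Complex Rank}

\section{Interpolating the Miura Presentation}\label{sec:Miura}
We first recall the finite-rank $W$-algebras in a form that involves only neighboring bosons. We then make precise what it means for their elements to depend polynomially on the rank.

\subsection{The Finite-Rank Setting}
Let $\pi_n=\pi_1^{\ox n}$ be the Heisenberg vertex algebra over $R_0$ with generators $J_1,\dots,J_n$ and $J_{i(1)}J_j=\hbar\delta_{ij}$. As a module it is the polynomial ring in the $\pr^mJ_i$. Besides its weight grading it has a polynomial degree, and the \emph{symbol} of an element is its part of top degree. For $\beta\in\C^n$ write $J(\beta)=\sum\beta_iJ_i$. We use the following standard results; see \cite{FF}, \cite[Chapter 15]{FBZ}, \cite[Chapter 8]{F} and \cite{Ar}.

\begin{theorem}[Miura Presentation]\label{thm:Miura}
Let $\fr g$ be a classical Lie algebra of rank $n$, and let $\nu=\psi/(\psi+1)$.
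\begin{enumerate}
\item Over $K$, and for generic $\psi\in\C$, the Miura map identifies $W^{[\nu]}(\fr g)$ with the joint kernel of the operators $Q_\beta=\int\exp(\psi^{-1}\!\int J(\beta))\,dz$, for $\beta$ simple. The kernel of $Q_\beta$ is the product of the Heisenberg algebra of $\beta^\perp$ with the Virasoro algebra in the direction $\beta$ for which the integrand has weight $1$.
\item This algebra is freely generated by elements whose symbols are the basic invariants of the Weyl group.
\item The Miura map is injective at every level, and its images form an algebraic family of graded subspaces over $\psi\in\C$. The member at $\psi=0$ is the classical $\cW$-algebra of ${}^L\fr g$.
\end{enumerate}
\end{theorem}

For the conformal vector $(J^2+2r\pr J)/2\hbar$, the central charge is $1-12r^2/\hbar$, and $\exp(\gamma\int J)$ has weight $\hbar\gamma^2/2-r\gamma$. The values $\gamma=1/\psi$ and $\gamma=2/\psi$ give weight $1$ at the first two of the constants:
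\[
r_B=\frac{1-\psi}2,\qquad r_C=1+\frac\psi2,\qquad r_D=0 .
\]
Let $W_2^A\subset K\ox\pi_2$ be generated by $J_1+J_2$ and $(J_1-J_2)^2+2\pr(J_1-J_2)$. For $X=B,C$, let $W_1^X\subset K\ox\pi_1$ be generated by $J^2+2r_X\pr J$. Let $W_1^D$ be the fixed subalgebra of $J\mapsto-J$. Put $W_0^X=K$ in all types and, inside $K\ox\pi_n$:
\[
W_n^A=\bigcap_{i=1}^{n-1}\pi_{i-1}\ox W_2^A\ox\pi_{n-i-1},\qquad
W_n^X=W_n^A\cap(\pi_{n-1}\ox W_1^X)\quad(X=B,C,D).
\]
By Theorem~\ref{thm:Miura}, $W_n^A$, $W_n^B$ and $W_n^C$ are the algebras $W^{[\nu]}$ of $\fr{gl}_n$, $\fr{so}_{2n+1}$ and $\fr{sp}_{2n}$. Likewise $W_n^D$ is the fixed subalgebra of $J_n\mapsto-J_n$ in $W^{[\nu]}(\fr{so}_{2n})$.

\subsection{Polynomial Sequences}
\begin{definition}
A sequence $a=(a_n)_{n\ge0}$, with $a_n\in\pi_n$ of bounded weight, is \emph{polynomial} if the following holds. For all $q\geq0$ and all nonconstant monomials $m_1,\dots,m_q\in\pi_1$, the coefficient of
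\[
1^{\ox g_0}\ox m_1\ox1^{\ox g_1}\ox\dots\ox m_q\ox1^{\ox g_q}
\]
in $a_{q+g_0+\dots+g_q}$ is a polynomial in the gaps $g_0,\dots,g_q$ over $R_0$. Let $\cP$ be the set of polynomial sequences.
\end{definition}

A polynomial sequence that vanishes for large $n$ is zero. For $x\in\pi_q$, let $[x]_n$ be the sum of the images of $x$ under all increasing maps $\{1,\dots,q\}\to\{1,\dots,n\}$. If $x$ is a monomial with gaps $k_i$, the corresponding coefficient of $[x]$ is $\prod_i\binom{g_i}{k_i}$. Thus $x\mapsto[x]$ identifies $\bigoplus_q\pi_q$ with $\cP$.

In a termwise product of $[x]$ and $[y]$, group the terms by the union of the two index sets. This shows that $\cP$ is closed under all vertex algebra products, and also under the commutative product of polynomials. We let $T$ be the sequence $(n)_n$, so that $\cP$ is a vertex algebra over $R$. Sending $p_k$ to $(\sum_iJ_i^k)_n$ embeds $R\ox\Lambda^A$ in $\cP$, for the commutative product. In fact $\Lambda^A_d\to\pi_d$ is already injective.

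Cutting a tensor in two defines a coassociative coproduct:
\[
\Delta:\cP\to\cP\ox_{R_0}\cP,\qquad \Delta[x_1\ox\dots\ox x_q]=\sum_{j=0}^q[x_1\ox\dots\ox x_j]\ox[x_{j+1}\ox\dots\ox x_q].
\]
Writing $\Delta a=\sum a'\ox a''$, it is characterized by $a_{m+n}=\sum a'_m\ox a''_n$. Hence it is a homomorphism of vertex algebras.

\subsection{The Algebras $\cW^\psi(\fr{gl}_\lambda)$ and $\cW^\psi(\fr{po}_\lambda)$}
\begin{definition}
For $X=A,B,C,D$, let $\cW^X=\{a\in\cP: a_n\in W_n^X\text{ for all }n\}$, a vertex algebra over $R$. For $\lambda,\psi\in\C$, define by base change:
\[
\cW^\psi(\fr{gl}_\lambda)=\cW^A|_{T=\lambda},\qquad
\cW_B^\psi(\fr{po}_\lambda)=\cW^B|_{T=\lambda/2},\qquad
\cW_C^\psi(\fr{po}_\lambda)=\cW^C|_{T=(\lambda-1)/2}.
\]
\end{definition}

The substitution $\psi\mapsto s$ fixes $\hbar$ and exchanges $r_B$ with $r_C$. This proves \eqref{eq:dual}.

Write $\cW^X_K=K\ox_{R_0}\cW^X$. We have $W^X_{m+n}\subset W_m^A\ox W_n^X$. The subspace $\cW^X_K\subset K\ox\cP$ is cut out by linear functionals of the individual terms $a_n$. Applying these functionals to one tensor factor at a time gives:
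\begin{equation}\label{eq:coprod}
\Delta(\cW_K^X)\subset\cW_K^A\ox_K\cW_K^X .
\end{equation}

\begin{lemma}[Bound on Symbols]\label{lem:bound}
For the degree filtration, $\gr\cW^X\subset R\ox\Lambda^X$.
\end{lemma}
\begin{proof}
Let $a\in\cW^X$ have weight $d$ and symbol $\bar a$. Each $\bar a_n$ is zero or the symbol of $a_n$. For $n>d$, Theorem~\ref{thm:Miura}(2) shows that $\bar a_n$ is the $n$-th term of some $y_n\in K\ox\Lambda_d^X$. Setting $J_i=0$ for $i>d$ turns $\bar a_n$ into the $d$-th term of $y_n$. The coefficients of the result are polynomials in $n$ over $R_0$. As $\Lambda_d^X\to\pi_d$ is injective and has complex coefficients, $y_n=y|_{T=n}$ for some $y\in R\ox\Lambda_d^X$. Then $\bar a-y$ vanishes for large $n$, so $\bar a=y$.
\end{proof}

Put $\rho_i=\frac{n+1}2-i$ in Type $A$, and $\rho_i=n+r_X-i$ otherwise. By the definitions:
\[
P_1=\Bigl(\sum_iJ_i\Bigr)_n\in\cW^A,\qquad P_2^X=\Bigl(\sum_iJ_i^2+2\sum_i\rho_i\,\pr J_i\Bigr)_n\in\cW^X .
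\]
By Lemma~\ref{lem:bound}, in weights at most $2$ the module $\cW^A$ has the $R$-basis $1,P_1,\pr P_1,P_1^2,P_2^A$. In the other types the basis is $1,P_2^X$. The vector $P_2^X/2\hbar$ is a conformal vector of $\cW^X_K$ that induces the weight grading. Its central charge in rank $n$ is $n-12\sum\rho_i^2/\hbar$, which gives:
\begin{equation}\label{eq:cc}
c^A=1-\frac{(T-1)(T-\psi)(T-s)}{\hbar},\qquad c^D=-\frac{4T(T-r_B)(T-r_C)}{\hbar}.
\end{equation}

\section{Shifting and Rescaling the Rank}\label{sec:maps}
The factorizations in \eqref{eq:cc} produce small quotients at non-integer ranks. We combine these quotients with the coproduct to obtain maps between the algebras $\cW^X$. They are shown to be bijective in Section~\ref{sec:final}.

\begin{lemma}\label{lem:Vir}
We work over $K$.
\begin{enumerate}
\item Let $\cV=\bigoplus_{d\ge0}\cV_d$ have a conformal vector $\omega$ of central charge $0$, with $\cV_0=K$, $\cV_1=0$ and $\cV_2=K\omega$. Then the projection $\cV\to\cV_0$ is a homomorphism.
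\item Let $\omega$ be a conformal vector of a rank one Heisenberg algebra, with central charge $c\in K\setminus\C$. A graded vertex subalgebra that contains $\omega$ and is zero in weight $1$ is generated by $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $L_1\cV_1=L_2\cV_2=0$. Since $L_1$ and $L_2$ generate all positive modes, $L_m\cV_m=0$ for $m\ge0$. The ideal generated by $\omega$ is spanned by the vectors $a_{(j)}\omega$. By skew-symmetry, those of weight $0$ are $\pm L_ma$ with $a\in\cV_m$, so they vanish. The ideal contains $L_0\cV=\cV_{>0}$, and therefore equals $\cV_{>0}$.

(2) By the Kac determinant formula, the vacuum module and the Verma module $M(c,1)$ are simple. The quotient of the Heisenberg algebra by its Virasoro subalgebra thus has character $q\prod_{m\ge1}(1-q^m)^{-1}$, and so it is $M(c,1)$. A submodule of this quotient that is zero in weight $1$ is zero.
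\end{proof}

\subsection{Shifting the Rank}
Let $X=B$ or $C$, and $r=r_X$. Let $\varepsilon_r:\cP\to R_0$ be the projection to weight $0$ followed by $T\mapsto r$. Define $\Sigma_X=(1\ox\varepsilon_r)\Delta:\cP\to\cP$. Concretely, $\Sigma_X$ adds $r$ to the last gap in each coefficient. It preserves weight and degree, and on $R\ox\Lambda^D$ it is the substitution $T\mapsto T+r$. Also $\Sigma_X(P_2^D)=P_2^X$.

\begin{prop}\label{prop:shift}
The map $\Sigma_X$ restricts to a homomorphism of vertex algebras $\cW^D\to\cW^X$.
\end{prop}
\begin{proof}
We may extend scalars to $K$. By \eqref{eq:cc}, Lemma~\ref{lem:Vir}(1) applies to $\cW_K^D/(T-r)$. So $\varepsilon_r$ is a homomorphism on $\cW^D_K$. By \eqref{eq:coprod}, $\Sigma_X$ is a homomorphism $\cW_K^D\to\cW_K^A$.

The image of $a\mapsto\Sigma_X(a)_1$ is a graded subalgebra of $K\ox\pi_1$. It contains $J^2+2r\pr J$ and is zero in weight $1$. By Lemma~\ref{lem:Vir}(2) it is $W_1^X$. Coassociativity gives $\Sigma_X(a)_n=\sum a'_{n-1}\ox\Sigma_X(a'')_1$ with $a''\in\cW_K^D$. Hence $\Sigma_X(a)_n\in W_n^X$.
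\end{proof}

\subsection{Rescaling the Rank}
For an integer $e\ge0$ and $a\in\cP$, put:
\[
\Psi_e(a)_n=a_{en}(\underbrace{eJ_1,\dots,eJ_1}_{e},\ \dots,\ \underbrace{eJ_n,\dots,eJ_n}_e).
\]
Here we substitute into commutative polynomials. For $y\in\pi_q$ put $\varphi_e(y)=\binom eq\,y(eJ,\dots,eJ)\in\pi_1$. For a pure tensor $x$ we have $\Psi_e[x]=\sum[\varphi_e(y_1)\ox\dots\ox\varphi_e(y_j)]$, summed over all ways to cut $x=y_1\ox\dots\ox y_j$ into nonempty blocks. Thus $\Psi_e(a)$ lies in $\cP$ and is polynomial in $e$.

We now invert $s$ and put $\Psi=\Psi_s$. The substitution $\psi\mapsto\psi/s$ is an involution of $R_0[s^{-1}]$. We mark its effect by a tilde, and regard $\Psi$ as a map $\cP\to\widetilde\cP$. Note that $\widetilde\hbar=\hbar/s^3$. The map $\Psi$ respects weight, degree, $\pr$ and the commutative product. Checking for integer $e$, we also obtain:
\begin{equation}\label{eq:Psi}
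\Psi(T)=sT,\qquad\Psi(p_k)=s^{k+1}p_k,\qquad \Psi(a)_{m+n}=\sum\Psi(a')_m\ox\Psi(a'')_n .
\end{equation}

The sum of $en+r-i$ over the $j$-th block of indices is $e^2(n+r^*-j)$, where $2r^*-1=(2r-1)/e$. For $e=s$ this takes $r_B$ to $\widetilde r_B$ and $r_D$ to $\widetilde r_C$. Together with the analogous sum in Type $A$, this gives:
\begin{equation}\label{eq:PsiP2}
\Psi(P_2^A)=s^3\widetilde P_2^A,\qquad\Psi(P_2^B)=s^3\widetilde P_2^B,\qquad\Psi(P_2^D)=s^3\widetilde P_2^C .
\end{equation}

\begin{prop}\label{prop:scale}
Over $R_0[s^{-1}]$, the map $\Psi$ restricts to homomorphisms of vertex algebras:
\[
\cW^A\to\widetilde\cW^A,\qquad\cW^B\to\widetilde\cW^B,\qquad\cW^D\to\widetilde\cW^C .
\]
\end{prop}
\begin{proof}
Extend scalars to $K$. We first show that $\varphi(a)=\Psi(a)_1$ is a homomorphism on $\cW_K^A$. It factors through $\cV=\cW_K^A/(T-s)$. In $\cV$ the vector $P_1$ is primary, $P_{1(0)}=0$, and $P_{1(1)}P_1=\hbar s\ne0$. So $\cV=\cH\ox\cV'$, where $\cH$ is the Heisenberg algebra of $P_1$ and $\cV'$ is its commutant. By \eqref{eq:cc} and the basis in weights at most $2$, Lemma~\ref{lem:Vir}(1) applies to $\cV'$. Since $\hbar s=s^4\widetilde\hbar$, we obtain a graded homomorphism:
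\[
\varphi':\cV\to\cH\cong K\ox\widetilde\pi_1,\qquad P_1\mapsto s^2J .
\]
For $m>0$ we have $P_{1(m)}=\hbar m\sum_i\pr/\pr J_{i(-m)}$. The chain rule and $\widetilde\hbar=\hbar/s^3$ give $\varphi P_{1(m)}=s^2J_{(m)}\varphi$. The map $\varphi'$ satisfies the same relation and agrees with $\varphi$ in weight $0$. A vector of positive weight killed by all $J_{(m)}$, $m>0$, is zero. So $\varphi=\varphi'$, by induction on the weight.

By \eqref{eq:Psi}, $\Psi(a)_n$ is the iterated coproduct of $a$ followed by $\varphi^{\ox n}$. By \eqref{eq:coprod}, $\Psi$ is therefore a homomorphism on $\cW^A_K$, and hence on its subalgebras $\cW_K^B$ and $\cW_K^D$.

It remains to locate the images. The subalgebra $\{\Psi(a)_2:a\in\cW_K^A\}$ has weight $1$ part $K(J_1+J_2)$. It is thus the product of the Heisenberg algebra of $J_1+J_2$ with a subalgebra of the Heisenberg algebra of $J_1-J_2$. This subalgebra is zero in weight $1$. By \eqref{eq:PsiP2} it contains $(J_1-J_2)^2+2\pr(J_1-J_2)$, a multiple of a conformal vector of central charge $1-6/\widetilde\hbar$. Lemma~\ref{lem:Vir}(2) gives $\Psi(a)_2\in\widetilde W_2^A$.

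The same lemma and \eqref{eq:PsiP2} give $\Psi(a)_1\in\widetilde W_1^B$ for $a\in\cW_K^B$, and $\Psi(a)_1\in\widetilde W_1^C$ for $a\in\cW^D_K$. Finally, \eqref{eq:coprod} and \eqref{eq:Psi} transfer these conditions to each neighboring pair of factors of $\Psi(a)_n$, and to its last factor.
\end{proof}

\part{Feigin--Frenkel Duality at Every Level}

\section{The Harish-Chandra Map in Finite Rank}\label{sec:HC}
Let $\fr g=\fr{gl}_n$ or $\fr{so}_{2n}$, with its standard decomposition $\fr n_-\oplus\fr h\oplus\fr n_+$ and standard orthonormal basis $h_i$ of $\fr h$. Define a linear map $\mu_n:\bA\to\pi_n$ as follows. Project $F$ onto its vacuum, project
\[
V^\psi(\fr g)=U(t^{-1}\fr n_-[t^{-1}])\,U(t^{-1}\fr h[t^{-1}])\,U(t^{-1}\fr n_+[t^{-1}])
\]
onto the middle factor, and replace $h_i[-m]$ by $J_{i(-m)}$. The proof below follows the Wakimoto strategy of \cite{ACL}. We give it in full because interpolation requires this explicit description of the map.

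\begin{prop}\label{prop:HC}
Over $R_0$, the restriction of $\mu_n$ to $\bA^{\fr g[t]}$ is a homomorphism of vertex algebras, and its image is killed by all $Q_\beta$.
\end{prop}
\begin{proof}
Both assertions are rational identities in $\psi$, so we may take $\psi\in\C$ generic. Put $\fr n=\fr n_-$, with unipotent group $\mathcal N$. We recall the Wakimoto realization \cite[Chapters 6 and 7]{F}.

Let $M$ be the $\beta\gamma$-system of $\mathcal N$. It is nonnegatively graded, with $M_0=\C[\mathcal N]$. It contains the commutative algebra $\cO=\C[\mathcal N[[t]]]$ and two commuting sets of currents $x^L,x^R$, $x\in\fr n$. Their nonnegative modes act on $\cO$ by left and right translations, and $M=U(t^{-1}\fr n^R[t^{-1}])\ox\cO$. Let $\cH$ be the Heisenberg algebra of $\fr h$ with the form $\psi(\,,)$. There is a graded homomorphism:
\[
w:V^\psi(\fr g)\to M\ox\cH,\qquad w(x)=x^L\quad(x\in\fr n),\qquad w(h)=h^M+h^{\cH}\quad(h\in\fr h).
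\]
Here $h^M$ acts on $\cO$ by conjugation, and on the currents $x^R$ by the adjoint action. The image of $w$ is killed by the operators $\int f_\beta^R(z)\exp(\psi^{-1}\!\int\beta^{\cH})\,dz$, where $f_\beta\in\fr n$ has weight $-\beta$ and $\beta$ is simple.

\emph{Removing $M$.} Put $\cB=(M\ox F)^{\fr n[t]}$ and $F'=(\cO\ox F)^{\fr n[t]}$. The elements of $F'$ are the functions $g\mapsto gv$ on $\mathcal N[[t]]$, for $v\in F$. So evaluation at the identity is an isomorphism of vertex algebras $F'\cong F$. It respects the action of $\fr h[t]$, and it turns the action of $\fr n^R[t]$ into that of the currents $x^F$ of $F$.

Regard $x^F$ as an element of $F'$ and put $x'=x^R-x^F$. These elements commute with $F'$ and satisfy the relations of $\fr n$-currents. We have $\cB=U(t^{-1}\fr n^R[t^{-1}])\ox F'$, and replacing $x^R$ by $x'$ is unitriangular for the PBW filtration. Hence $\cB$ is the tensor product of $F'$ with the universal current algebra on the $x'$. Killing the $x'$ gives a graded homomorphism:
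\[
\chi:\cB\to F,\qquad\chi(x^R)=x^F .
\]
The $\fr h$-currents act on the $x'$ by the adjoint action, so $\chi$ is $\fr h[t]$-equivariant.

Composing $w$ with $\chi$ gives a homomorphism $\mu':\bA^{\fr g[t]}\to(\cH\ox F)^{\fr h[t]}$. The target is the Heisenberg algebra generated by the $J_i=h_i^{\cH}-\psi h_i^F$. These have norm $\psi+\psi^2=\hbar$, so the target is $\pi_n$. In the lattice realization, $f_\beta^F$ is a multiple of $\exp(-\int\beta^F)$. So $\chi$ turns the Wakimoto screening operator into a nonzero multiple of $Q_\beta$, and $Q_\beta\mu'=0$.

\emph{Identifying the map.} Let $\epsilon_F$ be the vacuum projection of $F$. Let $\epsilon_M$ be the projection to $M_0$ followed by evaluation at the identity. Since $\cB_0=\C$, we have $\epsilon_F\chi=\epsilon_M\ox\epsilon_F$ on $\cB$. Applying $\epsilon_F$ to a monomial in the $J_{i(-m)}$ replaces each $J_i$ by $h_i^\cH$. It therefore suffices to show that $(\epsilon_M\ox1)w$ is the projection onto the middle PBW factor.

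A PBW monomial that begins with $t^{-1}\fr n[t^{-1}]$ is killed, because its first factor raises the weight in $M$. Any other monomial involving $\fr n_+$ has nonzero $\fr h$-weight, and is killed too. In a monomial in the $h[-m]$, the summands $h^M_{(-m)}$ raise the weight in $M$, so only the $h^\cH_{(-m)}$ survive. Thus $\mu'=\mu_n$.
\end{proof}

\section{Interpolating the Isomorphism at Every Level}\label{sec:final}
We first prove the isomorphisms over $R$, and then specialize the parameters.

\subsection{Indeterminate Rank and Level}
For $a\in\Hom(\mathbf 1,\bA)$ over $R$, let $\mu(a)$ be the sequence whose $n$-th term is $\mu_n$ applied to the rank $n$ specialization of $a$.

\begin{lemma}\label{lem:poly}
The sequence $\mu(a)$ is polynomial.
\end{lemma}
\begin{proof}
By $R$-linearity, assume that the component of $a$ along the vacuum of $F$ is given by one diagram, followed by multiplication in $U(t^{-1}\ul g[t^{-1}])$. In rank $n$ this is a sum over labellings of the strands by indices in $\{1,\dots,n\}$, or in $\{\pm1,\dots,\pm n\}$ for $\fr{so}_{2n}$. Group the terms by the set $I$ of absolute values of the labels. Its size is at most the number of strands.

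The terms belonging to $I$ lie in the enveloping algebra of the copy of $\fr{gl}_{|I|}$ or $\fr{so}_{2|I|}$ on these indices. Their sum depends only on $|I|$, and the increasing embedding of this copy respects the triangular decompositions. So $\mu(a)$ is a finite sum $\sum_q[x_q]$ with $x_q\in\pi_q$.
\end{proof}

\begin{theorem}\label{thm:universal}
The maps
\[
\mu:\cZ^\psi(\ul{gl}_T)\to\cW^A,\qquad\mu:\cZ^\psi(\ul{so}_{2T})\to\cW^D
\]
are isomorphisms of vertex algebras over $R$. The homomorphisms of Propositions~\ref{prop:shift} and~\ref{prop:scale} are bijective, and $\gr\cW^X=R\ox\Lambda^X$ in all four types.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:HC} and Lemma~\ref{lem:poly}, $\mu$ is a homomorphism into $\cP$ whose terms are killed by the $Q_\beta$. In the orthogonal case, the reflection in $\mathrm O_{2n}$ exchanging the indices $\pm n$ preserves the triangular decomposition. So $\mu(a)_n$ is fixed by $J_n\mapsto-J_n$. Hence $\mu$ takes values in $\cW^A$, respectively $\cW^D$.

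The map $\mu$ is filtered, and on associated graded modules it restricts functions from $\fr g[[t]]$ to $\fr h[[t]]$. By Theorem~\ref{thm:flat}, $\gr\mu$ is thus the identity of $R\ox\Lambda$. Lemma~\ref{lem:bound} shows that $\gr\cW^A=R\ox\Lambda^A$ and $\gr\cW^D=R\ox\Lambda^D$, and that $\gr\mu$ is bijective. The filtrations are finite in each weight, so $\mu$ is bijective.

Next, $\gr\Sigma_X$ is the automorphism $T\mapsto T+r_X$ of $R\ox\Lambda^D$. The same argument shows that $\Sigma_X$ is bijective and determines $\gr\cW^X$ for $X=B,C$. Finally, $\gr\Psi$ is bijective by \eqref{eq:Psi}, since $s$ is invertible.
\end{proof}

The classical Miura operators corresponding to $X=A,B,C$ are:
\begin{align*}
L_n^A&=(\pr+J_1)\cdots(\pr+J_n)=\pr^n+u_1\pr^{n-1}+\dots+u_n,\\
L_n^B&=(\pr+J_1)\cdots(\pr+J_n)(\pr-J_n)\cdots(\pr-J_1),\\
L_n^C&=(\pr+J_1)\cdots(\pr+J_n)\,\pr\,(\pr-J_n)\cdots(\pr-J_1).
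\end{align*}
Their coefficients generate the classical $\cW$-algebras of $\fr{gl}_n$, $\fr{sp}_{2n}$ and $\fr{so}_{2n+1}$ \cite[\S10]{R}. By the Leibniz rule, the coefficients of a given weight form a polynomial sequence.

\begin{prop}[Specializations]\label{prop:fibres}
Let $X=A,B$ or $C$.
\begin{enumerate}
\item For every $\psi\in\C$, the map $a\mapsto a_n$ is a surjection from $\cW^X|_{T=n}$ onto the Miura image of $W^{[\nu]}(\fr g)$, where $\fr g=\fr{gl}_n,\fr{so}_{2n+1},\fr{sp}_{2n}$ respectively.
\item The Poisson vertex algebra $\cW^X/\psi$ is $\cW(\fr{gl}_T)$, $\cW(\fr{po}_{2T})$, $\cW(\fr{po}_{2T+1})$ respectively.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem~\ref{thm:universal}, the image of $\cW^X$ in $\pi_n$ contains elements whose symbols are the basic Weyl invariants. The ordered monomials in these elements and their derivatives form a $K$-basis of $W_n^X$. Their symbols are independent and have complex coefficients. So they form an $R_0$-basis of $W_n^X\cap\pi_n$, which stays independent at every $\psi$. The resulting family of subspaces agrees generically with that of Theorem~\ref{thm:Miura}(3), hence everywhere. This proves (1).

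Thus $\cW^X/\psi$ embeds in the algebra of polynomial sequences with terms in the classical $\cW$-algebras, and has associated graded $\C[T]\ox\Lambda^X$. The proof of Lemma~\ref{lem:bound} applies to this larger algebra, so the two are equal. In particular, $\cW^X/\psi$ contains the coefficients of $L^X$.

In Type $A$, these coefficients have as symbols the elementary symmetric functions of the $J_i$. In the other types, those of even weight have as symbols the elementary symmetric functions of the $-J_i^2$. So they are free differential generators. Their brackets have coefficients in $\C[T]$, and at all large $T=n$ they are the finite-rank Adler--Gelfand--Dickey brackets. The same is true of the algebras of \cite[\S9]{R}, which proves (2).
\end{proof}

\subsection{Type $A$}
\begin{proof}[Proof of Theorem A]
Let $\fr f$ be the specialization of $\mu$ at $(\psi,T=\alpha)$. By Theorem~\ref{thm:flat}(2), its source is the full coset $\cZ^\psi(\ul{gl}_\alpha)$. It is an isomorphism by Theorem~\ref{thm:universal}.

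The component of $\Phi_m$ along the vacuum of $F$ is $\phi_m$. In each term of \eqref{eq:cdet} other than the diagonal one, the first off-diagonal factor lies in $t^{-1}\fr n_-$. Such terms are killed by $\mu_n$, so $\mu(\Phi_m)=u_m$. The symbols of the $u_m$ freely generate $\Lambda^A$ as a differential algebra. Hence the $u_m$, and with them the $\Phi_m$, are free generators at every value of the parameters.

At $\psi=0$ the source is the center, by Theorem~\ref{thm:flat}(3). The map is Poisson because it is the reduction of an isomorphism of flat families. It sends $\phi_m$ to $u_m$, which is the definition of the map in \cite[\S11]{R}.

Since $\Psi(T)=sT$, the map $\Psi$ takes the fibre at $T=\lambda$ to the fibre at $T=\lambda/s$. For integer $e$, the map $\Psi_e$ sends $L^A$ to $(\pr+eJ_1)^e\cdots(\pr+eJ_n)^e$. The coefficients of the powers of a monic operator are polynomial in the exponent, for negative exponents as well. At $\psi=0$ we have $e=-1$, and the product is $((L^A)^*)^{-1}$. The bracket changes sign because $\psi/s=-\psi+O(\psi^2)$.
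\end{proof}

\subsection{Types $B$ and $C$}
\begin{proof}[Proof of Theorem B]
Theorems~\ref{thm:flat} and~\ref{thm:universal} give, for $X=B,C$:
\[
\cZ^\psi(\ul{so}_\alpha)\xrightarrow{\ \mu\ }\cW^D|_{T=\alpha/2}\xrightarrow{\ \Sigma_X\ }\cW^X|_{T=\alpha/2-r_X},
\]
and both maps are isomorphisms. This is \eqref{eq:B}. Combining it with \eqref{eq:Pi} gives \eqref{eq:C0}.

For \eqref{eq:C} we use $\Psi\mu\Pi$. Here $\Psi$ is applied at level $-\psi$, where its scaling factor is $\psi-1$. It takes $\cW^D|_{T=-\alpha/2}$ to $\cW^C$ at level $\psi/(1-\psi)$ and $T=\alpha/(2-2\psi)$, as required. The last isomorphism of the theorem is the specialization of $\Psi:\cW^B\to\widetilde\cW^B$. At $\psi=0$ it replaces each factor $\pr\pm J_i$ of $L^B$ by $(\pr\mp J_i)^{-1}$, and so sends $L^B$ to $(L^B)^{-1}$.

It remains to compare $\Sigma_B\mu$ and $\Psi\mu\Pi$ at $\psi=0$ with the maps of \cite[\S11]{R}. We do this at indeterminate rank. Both of our maps are Poisson, since each of $\Pi$ and $\Psi$ reverses the bracket. Both preserve the symbols $p_k$. Indeed, $\Pi$ changes the sign of the trace and of $(\,,)$, so it multiplies $p_k$ by $(-1)^{k+1}$, and so does $\Psi$. The maps of \cite{R} also preserve these symbols, because they specialize to the Harish-Chandra isomorphisms in finite rank.

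In either type, the two maps therefore differ by a graded $\C[T]$-linear Poisson automorphism $\theta$ of $\cW^X/\psi$ that preserves the symbols $p_k$. Put $P_2=P_2^X$, and for even $k\geq4$ choose $P_k$ of weight $k$ with symbol $p_k$. Then $\theta P_2=P_2$ and $\theta P_4=P_4+c\,\pr^2P_2$ for some $c\in\C[T]$. The operator $L_1=\frac12\{P_{2(2)}\,\cdot\,\}$ commutes with $\theta$. Since $L_1P_4\in\C[T]\pr P_2$ is fixed by $\theta$, and $L_1\pr^2P_2=10\,\pr P_2$, we get $c=0$.

Finally, $\{P_{4(1)}P_k\}$ has symbol $4k\,p_{k+2}$. So $P_2$ and $P_4$ generate the Poisson vertex algebra, and $\theta$ is the identity.
\end{proof}

\end{document}
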